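\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\bar}{\overline}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Luger-Nedic representation]{A short proof of the integral representation of Herglotz-Nevanlinna functions in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
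We give a short, self-contained proof of the theorem of Luger and Nedic that characterizes Herglotz-Nevanlinna functions in two variables by an integral formula. The largest admissible linear term is subtracted at the outset, after which one inequality shows that the boundary measure has no mass at infinity. The only tools are Cauchy's formula, weak-$*$ compactness and dominated convergence. Uniqueness and the case of $n$ variables are also treated.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic function on the upper half-plane whose imaginary part is non-negative is called a Herglotz-Nevanlinna function. By Nevanlinna's classical theorem, it is the sum of a real constant, a linear term and an integral against a positive measure on the real line. The usual proof passes to the unit disk, where the linear term is the contribution of a single boundary point, the image of infinity.

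For products of half-planes, integral formulas go back to Vladimirov \cite{vladimirov}, and the counterpart on the polydisk is due to Kor\'anyi and Puk\'anszky \cite{koranyi}. A characterization of the same shape as Nevanlinna's was obtained by Luger and Nedic, first in two variables \cite[Theorem 3.1]{LN1} and then in general \cite[Theorem 4.1]{LN2}. The difficulty lies at infinity, which in two variables corresponds to a pair of circles on the torus. In \cite{LN1} the Kor\'anyi-Puk\'anszky measure is cut into four pieces, and the three pieces at infinity are determined by means of the one-variable theorem, its uniqueness statement and non-tangential limits. It is then checked that these pieces produce linear terms and that the fourth inherits the required moment condition.

Two simplifications have appeared since. Calzi \cite{calzi} extends the result to a class of symmetric Siegel domains, by a proof that he describes as similar to that of Luger and Nedic but somewhat simplified. Nedic and Saksman \cite[Lemma 2.6 and Section 2.3]{NS} show that the measure restricts to a multiple of Lebesgue measure on each of the two circles, using the theorem of F.~and M.~Riesz and the injectivity of the Fourier transform. That fact is also contained in an older result of Ahern, quoted in \cite[Theorem 3.1]{bergqvist}. Combined with \cite{koranyi}, the lemma of Nedic and Saksman gives the shortest earlier route to the theorem known to us.

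In this paper we arrange that there are no pieces at infinity to determine. Before any measure is constructed, we subtract from the function as large a linear term as positivity allows. Cauchy's formula then provides a measure on the torus together with one orthogonality relation. This relation shows that any mass at infinity would allow a further linear term to be subtracted, so there is no such mass. The same relation, read in the half-plane, gives the condition that the theorem imposes on the measure. No representation theorem, in one or several variables, is assumed.

The proof is contained in Sections \ref{sec2} and \ref{sec3}, and the sources of its ingredients are given in Remark \ref{credit}. Sections \ref{sec4} and \ref{sec5} are supplements on uniqueness and on more variables.

\section{Notation and a short review of classical facts}\label{sec2}

We write $\C^+$ for the upper half-plane, $\C^{+n}$ for the product of $n$ copies of it, $\D$ for the unit disk, $\T$ for the unit circle and $m$ for normalized arc length on $\T$.

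\begin{definition}
A \emph{Herglotz-Nevanlinna function in $n$ variables} is a holomorphic function $q$ on $\C^{+n}$ such that $\Im[q]\geq 0$.
\end{definition}

The Cayley transform $\varphi(z):=\frac{z-\I}{z+\I}$ maps $\C^+$ biholomorphically onto $\D$ and $\R$ homeomorphically onto $\T\setminus\{1\}$. The letters $z\in\C^+$ and $w\in\D$, with or without indices, are always related by $w=\varphi(z)$, that is, by $z=\I\frac{1+w}{1-w}$.

For $w\in\D$ and $\zeta\in\T$ put
$$h_w(\zeta):=\frac{w}{\zeta-w},\qquad p_w(\zeta):=1+2\,\Re[h_w(\zeta)]=\Re\left[\frac{\zeta+w}{\zeta-w}\right].$$
Thus $1+h_w$ is the Cauchy kernel and $p_w$ the Poisson kernel of the disk, and
\begin{equation}\label{poisson}
p_w(\zeta)=\frac{1-|w|^2}{|\zeta-w|^2}>0,\qquad p_w(1)=\Im[z].
\end{equation}
If $g$ is holomorphic near $\bar{\D}$, then
\begin{equation}\label{cauchy}
\int_\T g\,(1+h_w)\,\diff m=g(w),\qquad \int_\T g\,\bar{h_w}\,\diff m=0.
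\end{equation}
The first equality is Cauchy's formula, which for $w=0$ is the mean value property. The second follows from that property, since $\bar{h_w(\zeta)}=\bar w\zeta/(1-\bar w\zeta)$ on $\T$.

For $t\in\R$ and $\zeta=\varphi(t)$ one has $h_w(\zeta)=\frac{(z-\I)(t+\I)}{2\I(t-z)}$, and therefore
\begin{equation}\label{cayley}
\frac{1}{t-z}-\frac{1}{t-\I}=\frac{2\I\,h_w(\zeta)}{1+t^2},\qquad
\frac{1}{t-z}-\frac{1}{t+\I}=\frac{2\I\,(1+h_w(\zeta))}{1+t^2}.
\end{equation}

Finally, we recall weak-$*$ compactness: a sequence of positive Borel measures on $\T^n$ with bounded masses has a subsequence that converges, when tested against continuous functions, to a finite positive Borel measure.

\section{The theorem in two variables}\label{sec3}

For $z=(z_1,z_2)\in\C^{+2}$ and $t=(t_1,t_2)\in\R^2$ let $W(t):=(1+t_1^2)(1+t_2^2)$ and
\begin{equation}\label{kernel}
K(z,t):=-\frac{\I}{2}\left(\frac{1}{t_1-z_1}-\frac{1}{t_1+\I}\right)\left(\frac{1}{t_2-z_2}-\frac{1}{t_2+\I}\right)-\frac{\I}{W(t)}.
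\end{equation}

\begin{theorem}[Luger-Nedic]\label{main}
The Herglotz-Nevanlinna functions in two variables are exactly the functions of the form
\begin{equation}\label{rep}
q(z)=a+b_1z_1+b_2z_2+\frac{1}{\pi^2}\int_{\R^2}K(z,t)\,\diff\mu(t),\qquad z\in\C^{+2},
\end{equation}
with $a\in\R$, $b_1,b_2\geq0$ and a positive Borel measure $\mu$ on $\R^2$ that obeys the growth condition
\begin{equation}\label{growth}
\int_{\R^2}\frac{\diff\mu(t)}{W(t)}<\infty
\end{equation}
and, for every $z\in\C^{+2}$, the Nevanlinna condition
\begin{equation}\label{nev}
\int_{\R^2}\Re\left[\left(\frac{1}{t_1-\bar{z_1}}-\frac{1}{t_1+\I}\right)\left(\frac{1}{t_2-z_2}-\frac{1}{t_2-\I}\right)\right]\diff\mu(t)=0.
\end{equation}
\end{theorem}

\begin{remark}
In the preprint version of \cite{LN1}, the last term of \eqref{kernel} is printed with a plus sign. This is a misprint: the formula for $\Im[K]$ and Example 4.2 in that paper, as well as the kernel in \cite{LN2}, all correspond to the minus sign. With the plus sign the statement is false, see Example \ref{sign}.
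\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We first express the statement on the torus. For $\zeta\in\T^2$ abbreviate $h_j:=h_{w_j}(\zeta_j)$ and $p_j:=p_{w_j}(\zeta_j)$, and put
$$S:=2(1+h_1)(1+h_2)-1,\qquad E_j:=\{\zeta\in\T^2~|~\zeta_j=1\}.$$
Integrals with no indicated domain are taken over $\T^2$. Expanding the products and using $2\,\Re[h_1]\,\Re[h_2]=\Re[h_1h_2]+\Re[\bar{h_1}h_2]$ gives
\begin{equation}\label{realpart}
\Re[S]=p_1p_2-2\,\Re[\bar{h_1}h_2].
\end{equation}
To a measure $\mu$ we associate the image $\nu$ of $\diff\mu/(\pi^2W)$ under $\zeta_j=\varphi(t_j)$. The positive measures $\mu$ with \eqref{growth} then correspond bijectively to the finite positive measures $\nu$ on $\T^2$ with $\nu(E_1)=\nu(E_2)=0$. By \eqref{cayley}, we have $K=\I S/W$, and the integrand in \eqref{nev} equals $4\,\Re[\bar{h_1}h_2]/W$. Hence \eqref{rep} and \eqref{nev} read
\begin{equation}\label{torus}
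q(z)=a+b_1z_1+b_2z_2+\I\int S\,\diff\nu,\qquad \Re\int\bar{h_1}h_2\,\diff\nu=0.
\end{equation}

Now let $q$ be a Herglotz-Nevanlinna function.

\smallskip
\emph{Step 1: The linear term.} Define
$$b_1:=\inf_{z\in\C^{+2}}\frac{\Im[q(z)]}{\Im[z_1]},\qquad b_2:=\inf_{z\in\C^{+2}}\frac{\Im[q(z)-b_1z_1]}{\Im[z_2]}$$
and $q_0(z):=q(z)-b_1z_1-b_2z_2$. By construction $b_1,b_2\geq0$ and $\Im[q_0]\geq0$, and for $j=1,2$
\begin{equation}\label{maximal}
\text{there is no $c>0$ such that $\Im[q_0(z)]\geq c\,\Im[z_j]$ for all $z\in\C^{+2}$.}
\end{equation}

\smallskip
\emph{Step 2: The measure.} Let $f(w):=q_0(z)$ for $w\in\D^2$, and let $a:=\Re[f(0)]$. For $0<r<1$ the function $f_r(w):=f(rw)$ is holomorphic near $\bar{\D}^2$. With $m_2:=m\otimes m$, applying \eqref{cauchy} one variable at a time yields
\begin{gather*}
\int f_r\,S\,\diff m_2=2f_r(w)-f(0),\qquad \int f_r\,\bar S\,\diff m_2=f(0),\\
\int f_r\,\bar{h_1}h_2\,\diff m_2=\int f_r\,h_1\bar{h_2}\,\diff m_2=0.
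\end{gather*}
The positive measure $\diff\nu_r:=\frac{1}{2\I}(f_r-\bar{f_r})\,\diff m_2$, whose mass is $\Im[f(0)]$, therefore satisfies $\I\int S\,\diff\nu_r=f_r(w)-a$ and $\int\bar{h_1}h_2\,\diff\nu_r=0$. Let $\nu$ be a weak-$*$ limit of $\nu_r$ along a sequence $r\uparrow1$. The integrands are continuous on $\T^2$, so for all $z\in\C^{+2}$
\begin{equation}\label{limit}
q_0(z)=a+\I\int S\,\diff\nu,\qquad \int\bar{h_1}h_2\,\diff\nu=0.
\end{equation}
This gives \eqref{torus}, and it only remains to show that $\nu(E_1)=\nu(E_2)=0$.

\smallskip
\emph{Step 3: There is no mass at infinity.} Take $w_1=\rho\in(0,1)$. The function $(1-\rho)\bar{h_1}=\rho(1-\rho)/(\bar{\zeta_1}-\rho)$ has modulus at most $1$, and as $\rho\uparrow1$ it tends pointwise to the indicator function of $E_1$. By dominated convergence, the second equality in \eqref{limit} gives
\begin{equation}\label{peak}
\int_{E_1}h_2\,\diff\nu=0\qquad\text{for all }w_2\in\D.
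\end{equation}
Using \eqref{limit} and \eqref{realpart}, then \eqref{poisson}, and then \eqref{peak}, we obtain for all $z\in\C^{+2}$
\begin{equation}\label{key}
\Im[q_0(z)]=\int p_1p_2\,\diff\nu\geq\Im[z_1]\int_{E_1}\big(1+2\,\Re[h_2]\big)\diff\nu=\nu(E_1)\,\Im[z_1].
\end{equation}
Hence $\nu(E_1)=0$ by \eqref{maximal}. Conjugating the second equality in \eqref{limit} exchanges the two indices, so the same argument gives $\nu(E_2)=0$. Thus $q$ has the required form.

\smallskip
Conversely, suppose that $q$ has the form stated in the theorem, so that \eqref{torus} holds with a finite positive measure $\nu$. Since $S$ is continuous on $\D^2\times\T^2$ and holomorphic in $w$, the function $q$ is holomorphic. By \eqref{realpart},
\begin{equation}\label{imag}
\Im[q(z)]=b_1\Im[z_1]+b_2\Im[z_2]+\int p_1p_2\,\diff\nu,
\end{equation}
and each term on the right is non-negative.
\end{proof}

\begin{remark}\label{credit}
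The change of variables, identity \eqref{realpart} and the converse direction are those of \cite{LN1}, written on the torus. Step 2 is the standard argument for the theorem of Kor\'anyi and Puk\'anszky \cite{koranyi}. We test against $\bar{h_1}h_2$ rather than against monomials, so that no Fourier series has to be summed afterwards. In one variable, the infimum in Step 1 is the familiar expression for the angular derivative at infinity in the Julia-Wolff-Carath\'eodory theorem. The limit leading to \eqref{peak} is the usual way of restricting an annihilating measure to a peak set, cf.\ \cite{glicksberg}, and \eqref{peak} itself also follows from \cite[Corollary 3.7]{LN1} or \cite[Lemma 2.6]{NS}.

What we add is the combination of the extremal choice \eqref{maximal} with inequality \eqref{key}. It replaces the identification of the measure on the two circles and at their common point, the evaluation of the corresponding integrals, and the verification that the Nevanlinna condition survives their removal.
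\end{remark}

\begin{example}\label{sign}
Consider the Herglotz-Nevanlinna function $q(z)=-1/z_2$, and suppose that it had a representation as in Theorem \ref{main} with $+\I/W$ in place of $-\I/W$ in \eqref{kernel}. The right-hand side of \eqref{imag} would then contain the additional term $2\nu(\T^2)$. Since $\Im[q(\I,\I y)]=1/y\to0$ as $y\to\infty$, this would force $\nu=0$, and $q$ would be affine. The sign in \eqref{kernel} therefore cannot be reversed.
\end{example}

\section{Properties of the representing parameters}\label{sec4}

The proof involved two choices, namely the order of the variables in Step 1 and the subsequence in Step 2. Neither affects the outcome, because the parameters are unique \cite[Corollary 3.5 and Proposition 4.1]{LN1}. This can be read off from \eqref{imag}.

\begin{proposition}
In every representation of $q$ as in Theorem \ref{main},
$$a=\Re[q(\I,\I)],\qquad b_j=\inf_{z\in\C^{+2}}\frac{\Im[q(z)]}{\Im[z_j]}\quad(j=1,2),$$
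and the measure $\mu$ is determined by $q$.
\end{proposition}

\begin{proof}
Let $\nu$ correspond to $\mu$ as above. At $z=(\I,\I)$ we have $S=1$, so \eqref{torus} gives the formula for $a$. By \eqref{imag}, the infimum for $j=1$ is at least $b_1$. For $y>1$ and $\rho:=\varphi(\I y)\in(0,1)$, formulas \eqref{imag} and \eqref{poisson} give
$$\frac{\Im[q(\I y,\I)]}{y}=b_1+\frac{b_2}{y}+\int\frac{(1-\rho)^2}{|\zeta_1-\rho|^2}\,\diff\nu.$$
As $y\to\infty$ this tends to $b_1+\nu(E_1)=b_1$, by dominated convergence. This proves the formula for $b_1$, and $b_2$ is treated in the same way.

By \eqref{imag}, the function $q$ now determines $\int p_1p_2\,\diff\nu$ for all $w\in\D^2$. Since $p_{r\xi}(\zeta)=\sum_{k\in\Z}r^{|k|}\xi^k\zeta^{-k}$ uniformly in $\xi,\zeta\in\T$ for fixed $0<r<1$, it determines all Fourier coefficients of $\nu$. Trigonometric polynomials are dense in $C(\T^2)$, so $\nu$ and $\mu$ are determined as well.
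\end{proof}

\section{The theorem in $n$ variables}\label{sec5}

The same three steps prove the representation in \cite[Theorem 4.1]{LN2}, whose original proof divides the torus into $2^n$ pieces. For $z\in\C^{+n}$ and $t\in\R^n$ let $W(t):=\prod_j(1+t_j^2)$ and
$$K_n(z,t):=\frac{2\I}{(2\I)^n}\prod_{j=1}^n\left(\frac{1}{t_j-z_j}-\frac{1}{t_j+\I}\right)-\frac{\I}{W(t)}.$$
Following \cite{LN2}, put
$$N_{-1,j}:=\frac{1}{t_j-z_j}-\frac{1}{t_j-\I},\qquad N_{0,j}:=\frac{2\I}{1+t_j^2},\qquad N_{1,j}:=-\bar{N_{-1,j}}.$$
Let $N(z,t)$ be the sum of the products $N_{\varepsilon_1,1}\cdots N_{\varepsilon_n,n}$ over all $\varepsilon\in\{-1,0,1\}^n$ in which both $-1$ and $1$ occur.

\begin{theorem}[Luger-Nedic]
The Herglotz-Nevanlinna functions in $n$ variables are exactly the functions
$$q(z)=a+\sum_{j=1}^nb_jz_j+\frac{1}{\pi^n}\int_{\R^n}K_n(z,t)\,\diff\mu(t)$$
with $a\in\R$, $b_j\geq0$ and a positive Borel measure $\mu$ on $\R^n$ such that $\int_{\R^n}\diff\mu/W<\infty$ and $\int_{\R^n}N(z,t)\,\diff\mu(t)=0$ for all $z\in\C^{+n}$.
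\end{theorem}

\begin{proof}
Define $h_j$, $p_j$ and $E_j$ on $\T^n$ as before. Put $S:=2\prod_j(1+h_j)-1$ and $h_A:=\prod_{j\in A}h_j$. Let $M$ be the sum of $\bar{h_A}h_B$ over all ordered pairs of disjoint non-empty sets $A,B\subseteq\{1,\ldots,n\}$. Expanding $\prod_j(1+h_j+\bar{h_j})$ and using \eqref{cayley}, we find
$$\Re[S]=p_1\cdots p_n-M,\qquad K_n=\I S/W,\qquad N=(2\I)^nM/W.$$
For the image $\nu$ of $\diff\mu/(\pi^nW)$, the condition involving $N$ thus reads $\int M\,\diff\nu=0$, and sufficiency follows as in \eqref{imag}.

For necessity, subtract the largest admissible multiples of $z_1,\ldots,z_n$ in turn, so that the remainder $q_0$ satisfies \eqref{maximal} for all $j$. By \eqref{cauchy}, the function $f_r\bar{h_A}h_B$ has mean zero on $\T^n$ whenever $A$ is non-empty and disjoint from $B$. Step 2 therefore gives a finite positive measure $\nu$ with $q_0=a+\I\int S\,\diff\nu$ that annihilates every term of $M$.

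Let $A,B\subseteq\{2,\ldots,n\}$ be disjoint. If $B\neq\emptyset$, the limit in Step 3, applied to $\int\bar{h_1}\,\bar{h_A}h_B\,\diff\nu=0$, gives $\int_{E_1}\bar{h_A}h_B\,\diff\nu=0$. By conjugation, the latter also holds if $A\neq\emptyset$. Only the constant term in the expansion of $p_2\cdots p_n$ thus contributes to the integral over $E_1$, and
$$\Im[q_0(z)]=\int p_1\cdots p_n\,\diff\nu\geq\Im[z_1]\int_{E_1}p_2\cdots p_n\,\diff\nu=\nu(E_1)\,\Im[z_1].$$
Hence $\nu(E_1)=0$, and likewise $\nu(E_j)=0$ for every $j$. Consequently $\nu$ comes from a measure $\mu$ with the required properties.
\end{proof}

\section*{Conclusion}

Once the largest linear term has been removed, the boundary measure of a Herglotz-Nevanlinna function is carried by the finite part of the distinguished boundary, and the Luger-Nedic representation is Cauchy's formula after a weak-$*$ limit and a change of variables. The orthogonality relation in \eqref{limit} accounts both for the Nevanlinna condition and for the absence of mass at infinity.

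\end{document}
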